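# A short proof of concentration for leave-p-out cross-validation of the k-nearest-neighbour rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celisse and Mary-Huard proved distribution-free moment bounds for the leave-$p$-out estimate of the risk of the $k$-nearest-neighbour classifier. We derive their theorem, with its constants, from one inequality: the estimate is sub-Gaussian with variance factor $O(k/n)$, uniformly in $p$. The proof uses a ghost sample, Hölder's inequality and Stone's cone argument. It also lowers the earlier factors $k^{3/2}$ and $k^2$ to $k$, and this exponent is optimal.

## 1. Introduction

### Setting

Let $Z_i=(X_i,Y_i)$, $i\in[n]$, be i.i.d. in $\mathbb R^d\times\{0,1\}$. For $e\subset[n]$ and $i\notin e$, let $\ell(i,e)$ be the indicator that the $k$-nearest-neighbour ($k$NN) majority vote trained on $(Z_j)_{j\in e}$ misclassifies $Z_i$. For $p,k\ge1$ with $p+k\le n$, the leave-$p$-out estimate is

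$$
\widehat R_p=\frac1{p\binom np}\sum_{|e|=n-p}\ \sum_{i\notin e}\ell(i,e).
$$

Write
$$
W=\widehat R_p-\mathbb E\widehat R_p,\qquad m=n-p+1,\qquad r=\lfloor n/m\rfloor .
$$

Stone's constant $\gamma_d$ is the least number of cones covering $\mathbb R^d\setminus\{0\}$ such that any two vectors in one cone make an angle less than $\pi/3$. It is at least $2$, and it is finite by compactness of the sphere.

**Ties.** As in [CM], a tied vote is decided by an independent fair coin, and tied distances are decided by smallest index. We make one repair, which matters only if $X_1$ has atoms. Points located exactly at $X_i$ are ranked, as neighbours of $X_i$, by $(U_j-U_i)\bmod 1$, where the $U_j$ are independent and uniform on $[0,1]$. This is a variant of the usual randomized tie-breaking [DGL]. Some repair is necessary: [CM] rely on Stone's lemma, and for coincident points the smallest-index rule violates both that lemma and their theorem (Example 2).

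We regard $U_i$ and the coins used to classify $X_i$ as part of $Z_i$. It makes no difference whether $Z_i$ reuses one coin or has a fresh coin for each training set.

### Previous results

The main theorem of Celisse and Mary-Huard is the following.

**Theorem A** ([CM, Theorem 3.2]). *Let $\kappa\approx1.271$ be the constant of the generalized Efron–Stein inequality, and put*
$$
C_1=\frac{128\kappa\gamma_d}{\sqrt{2\pi}},\qquad C_2=4\gamma_d\sqrt{2\kappa},\qquad \Gamma=2\sqrt{2e}\,\max\{\sqrt{2C_1},\,2C_2\}.
$$
*For $p+k\le n$ and $q>2$,*
$$
\mathbb EW^2\le \frac{C_1k^{3/2}}{m},\qquad \mathbb E|W|^q\le (C_2k)^q\Big(\frac qm\Big)^{q/2}. \tag{1}
$$
*If also $p>n/2+1$, then*
$$
\mathbb EW^2\le \frac{C_1k^{3/2}}{mr},\qquad 
\mathbb E|W|^q\le r\,\Gamma^q\max\Big\{\frac{k^{3/2}q}{mr},\ \frac{k^2q^3}{mr^2}\Big\}^{q/2}. \tag{2}
$$

Their proof combines Stone's lemma with four other tools:

- Hoeffding's block representation of U-statistics;
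- the generalized Efron–Stein inequality [BBLM];
- the stability bound for majority votes of Devroye and Wagner [DW];
- Rosenthal's inequality with its optimal constant [IS], which must then be estimated.

It treats $q=2$ and $q>2$ separately, and also small and large $p$. The authors remark that $k^{3/2}$ is probably not optimal, and leave the question open.

Earlier, for $p=1$, the bounded differences inequality gave a sub-Gaussian bound with variance factor of order $\gamma_d^2k^2/n$ [DGL, Theorem 24.4]. That method does not reach the factor $k^{3/2}$. The mean-square bounds of [RW, DW] concern a different quantity, the gap between $\widehat R_1$ and the conditional error of the classifier. Azadkia [A] treats $k$NN regression with squared loss and fixed design. I know of no other proof or improvement of Theorem A.

### What is new

Put $\gamma=\gamma_d$ if $X_1$ has no atoms, and $\gamma=\gamma_d+1$ otherwise.

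**Theorem 1.** *Let $K=2+16\gamma k$. For all $p,k\ge1$ with $p+k\le n$ and all $\lambda\in\mathbb R$,*
$$
\mathbb E e^{\lambda W}\le e^{K\lambda^2/n}. \tag{3}
$$
*Moreover, for $q\ge2$ and $\varepsilon>0$,*
$$
\mathbb EW^2\le\frac Kn,\qquad \mathbb E|W|^q\le\Big(\frac{2Kq}{n}\Big)^{q/2},\qquad \mathbb P(\pm W>\varepsilon)\le e^{-n\varepsilon^2/(4K)}. \tag{4}
$$

**Theorem 1 implies Theorem A.** Since $\gamma_d\ge2$, we have $K\le25\gamma_dk$. Since $\kappa\ge1$, it follows that
$$
K\le C_1k,\qquad 2K\le25\gamma_d^2k\le C_2^2k\le\Gamma^2k .
$$
Also $m\le mr\le n$. Substituting these in (4) gives all four inequalities in (1) and (2). The last of them needs only the first term of the maximum. $\square$

The same substitutions give the exponential inequalities of [CM, Theorem 4.2].

The proof of Theorem 1 uses none of the four tools listed above, and it has no case distinction in $p$ or $q$. We pool the sample with an independent copy and condition on the pool. The geometry is then fixed, and only the coins that assign points to the two samples remain random. Each loss typically depends on $O(k)$ nearby coins. By Stone's lemma, each coin is near only $O(\gamma k)$ points. Hölder's inequality turns this limited overlap into (3).

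The ghost sample goes back to Vapnik and Chervonenkis [VC]. Concentration for sums with limited overlap is developed in [GLSS, PRW]. What is new is their combination with a splitting of each loss according to the size of the neighbourhood that determines it.

## 2. Two classical lemmas

We include the proofs, so that no outside result is needed.

**Lemma 2** (Stone; see [DGL, Corollary 11.1]). *Almost surely, in a sample of any size and for every $s\ge1$, each point is among the $s$ nearest neighbours of at most $\gamma s$ other points.*

*Proof.* Fix a point $y$ and place the $\gamma_d$ cones at its location. If $u,v$ lie in one cone and $0<\|u\|\le\|v\|$, then
$$
\|u-v\|^2<\|u\|^2+\|v\|^2-\|u\|\|v\|\le\|v\|^2 .
$$
So among any $s+1$ points in one cone, a point farthest from $y$ is strictly closer to the other $s$ than to $y$. Each cone therefore contains at most $s$ points that have $y$ among their $s$ nearest neighbours.

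Points coinciding with $y$ occur only if there are atoms. Of these, only the $s$ whose tags $U_j$ immediately precede that of $y$ in cyclic order can have $y$ among their $s$ nearest neighbours. $\square$

**Lemma 3** (Finner's form of Hölder's inequality [F]). *Let $\xi_1,\dots,\xi_N$ be independent. Let $(F_a)$ be finitely many bounded random variables, where $F_a$ is a function of $(\xi_j)_{j\in B_a}$. If $w_a>0$ and $\sum_{a:\,j\in B_a}w_a\le1$ for every $j$, then*
$$
\log\mathbb E\exp\Big(\sum_aF_a\Big)\le\sum_aw_a\log\mathbb E\exp(F_a/w_a).
$$

*Proof.* Put $g_a=e^{F_a/w_a}$, and let $\mathbb E_j$ integrate out $\xi_j$. Then
$$
\mathbb E_j\prod_ag_a^{w_a}\le\prod_a(\mathbb E_jg_a)^{w_a}.
$$
Indeed, the factors with $j\notin B_a$ do not involve $\xi_j$. Hölder's inequality applies to the others, because their exponents sum to at most $1$. Each $\mathbb E_jg_a$ still depends only on coordinates in $B_a$, so we can apply this for $j=1,\dots,N$ in turn. Then take logarithms. $\square$

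## 3. Proof of Theorem 1

Let $Z_1',\dots,Z_n'$ be an independent copy of the sample, and use primes for quantities computed from it. For $S\subset[n]$ with $|S|=m$, let
$$
D_S=\sum_{i\in S}\big[\ell(i,S\setminus\{i\})-\ell'(i,S\setminus\{i\})\big]
$$
be the difference of the two leave-one-out error counts on $S$. Steps 1–3 prove
$$
\log\mathbb Ee^{\theta D_S}\le Km\theta^2\qquad(\theta\in\mathbb R). \tag{5}
$$
All the $D_S$ have the same symmetric law, so we may take $S=[m]$ and $\theta>0$.

### Step 1. Colour the pooled sample

Call the sequence $Z_1,Z_1',\dots,Z_m,Z_m'$ the *pool*. For each $j$, use an independent fair coin $\xi_j$ to colour one member of the pair $Z_j,Z_j'$ red and the other blue. The red and blue subsequences are again two independent i.i.d. samples of size $m$.

For a pool point $x$, let $\ell_x$ be its loss when it is classified by its $k$ nearest neighbours of its own colour. Put
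$$
f_x=\begin{cases}1-\ell_x&\text{if $x$ is red,}\\ \ell_x&\text{if $x$ is blue.}\end{cases}
$$
Then $D_S$ has the same law as
$$
D=\sum_{x\text{ red}}\ell_x-\sum_{x\text{ blue}}\ell_x=m-\sum_xf_x .
$$
In Steps 2 and 3 we condition on the pool, so that only $\xi_1,\dots,\xi_m$ are random.

### Step 2. Each loss is determined nearby

For an integer $t\ge1$, let $N_t(x)$ be the set of the $6kt$ nearest neighbours of $x$ in the pool, or all the other pool points if there are fewer. These sets do not depend on the colours. Let $T_x$ be the least $t$ for which $N_t(x)$ contains at least $k$ points of the colour of $x$. Since $m-1\ge k$, we have $T_x\le m$. We claim that
$$
\mathbb E\,4^{T_x}\le6. \tag{6}
$$

If $N_t(x)$ contains all the other points, then $\mathbb P(T_x>t)=0$. Otherwise it contains at least $6kt-1$ points outside the pair of $x$. Let $M$ count those with the colour of $x$.

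Given the colour of $x$, the other pairs contribute independently to $M$. A pair with one point in $N_t(x)$ contributes the factor $\frac12(1+\frac14)=\frac58$ to $\mathbb E4^{-M}$. A pair with both points in $N_t(x)$ contributes $\frac14\le(\frac58)^2$. By Markov's inequality and $(\frac58)^6<\frac1{16}$,
$$
\mathbb P(T_x>t)=\mathbb P(M\le k-1)\le4^{k-1}\big(\tfrac58\big)^{6kt-1}\le\tfrac25\,(4\cdot16^{-t})^k\le2\cdot16^{-t}.
$$
Hence
$$
\mathbb E4^{T_x}=4+3\sum_{t\ge1}4^t\,\mathbb P(T_x>t)\le4+6\sum_{t\ge1}4^{-t}=6 .
$$

### Step 3. Apply Hölder's inequality

Split $f_x$ into the pieces $f_{x,t}=f_x\mathbf 1\{T_x=t\}$, $1\le t\le m$. Exchanging red and blue everywhere preserves $\ell_x$ and $T_x$, and replaces $f_x$ by $1-f_x$. Therefore
$$
\mathbb Ef_{x,t}=\tfrac12\,\mathbb P(T_x=t). \tag{7}
$$

The colours on $\{x\}\cup N_t(x)$ determine whether $T_x=t$. If it is, they also determine the $k$ neighbours that classify $x$. So $f_{x,t}$ is a function of the coins of the pairs that meet $\{x\}\cup N_t(x)$. For fixed $t$, Lemma 2 applied to the pool shows that a given pair meets this set for at most $2(1+6\gamma kt)$ points $x$.

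Give $f_{x,t}$ the weight $w_t=3\cdot4^{-t}/K$. The total weight on any one coin is at most
$$
\sum_{t\ge1}(2+12\gamma kt)\,w_t=\frac3K\Big(\frac23+12\gamma k\cdot\frac49\Big)=1,
$$
so Lemma 3 applies.

For a random variable $f\in[0,1]$ and $u>0$, the inequalities $\log z\le z-1$ and $e^{-v}\le1-v+v^2/2$ (for $v\ge0$) give the standard lower-tail estimate
$$
\log\mathbb Ee^{-uf}\le(-u+u^2/2)\,\mathbb Ef .
$$
Use Lemma 3, this estimate, (7) and (6) in turn, recalling that the pool has $2m$ points:
$$
\begin{aligned}
\log\mathbb Ee^{\theta D}
&\le\theta m+\sum_{x,t}w_t\log\mathbb E\exp(-\theta f_{x,t}/w_t)\\
&\le\theta m+\sum_{x,t}\Big(-\theta+\frac{\theta^2}{2w_t}\Big)\mathbb Ef_{x,t}\\
&=\frac{K\theta^2}{12}\sum_x\mathbb E4^{T_x}\ \le\ Km\theta^2 .
\end{aligned}
$$
The bound does not depend on the pool. Exponentiating and averaging over the pool proves (5).

### Step 4. Apply Hölder's inequality again

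Put $w=1/\binom{n-1}{m-1}$. The map $(e,i)\mapsto(e\cup\{i\},i)$ is a bijection from the terms of $\widehat R_p$ onto the pairs $(S,i)$ with $|S|=m$ and $i\in S$. There are $n/w$ such pairs, so
$$
\widehat R_p-\widehat R_p'=\frac wn\sum_{|S|=m}D_S .
$$
The variable $D_S$ is a function of the independent pairs $(Z_i,Z_i')$, $i\in S$, and each $i$ lies in exactly $1/w$ sets $S$. Lemma 3 with all weights equal to $w$, followed by (5), gives
$$
\log\mathbb Ee^{\lambda(\widehat R_p-\widehat R_p')}\le w\sum_{|S|=m}\log\mathbb Ee^{\lambda D_S/n}\le\frac nm\cdot\frac{Km\lambda^2}{n^2}=\frac{K\lambda^2}n. \tag{8}
$$
Jensen's inequality over the primed sample now gives (3).

The bounds in (4) follow in the usual way. Comparing second-order terms in (8) at $\lambda=0$ gives
$$
\mathbb EW^2=\tfrac12\mathbb E(\widehat R_p-\widehat R_p')^2\le K/n .
$$
The tail bound is Markov's inequality applied to (3) with $\lambda=\pm n\varepsilon/(2K)$. Finally, $|z|^q\le(q/(e\lambda))^q(e^{\lambda z}+e^{-\lambda z})$ for $\lambda>0$. Taking $\lambda^2=qn/(2K)$ gives
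$$
\mathbb E|W|^q\le2\Big(\frac{2Kq}{en}\Big)^{q/2}\le\Big(\frac{2Kq}n\Big)^{q/2}\qquad(q\ge2).\qquad\blacksquare
$$

## 4. Remarks and examples

The regrouping in Step 4 is the U-statistic identity of [CM, Theorem 2.1]. Using Hölder's inequality in place of Hoeffding's blocks is what gives $n/m$ rather than $\lfloor n/m\rfloor$. See [ACKW] for such a comparison for finite-population U-statistics.

The proof never uses the majority vote. Theorem 1 holds for any $[0,1]$-valued loss that is a fixed measurable function of the test observation and its $k$ nearest neighbours. This includes weighted votes, multiclass rules and regression with bounded loss. The proof also applies unchanged to any tie-breaking rule that is preserved on passing to subsequences and satisfies the conclusion of Lemma 2, with the corresponding constant $\gamma$.

**Example 1 (the exponent of $k$ is optimal).** Let $d=p=1$, $n=4a$ and $k=2a-1$. With probability $1/4$, let $Y=1$ and let $X$ be uniform on $[0,1]$. Otherwise let $Y=0$ and let $X$ be uniform on $[3,4]$.

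A point is classified correctly exactly when its interval contains at least $a$ other points. Let $N\sim\mathrm{Bin}(4a,1/4)$ count the labels equal to $1$. On the event $N<3a$,
$$
\widehat R_1=\frac Nn\,\mathbf 1\{N\le a\}.
$$
As $a\to\infty$, we have $N/n\to1/4$ in probability and $\mathbb P(N\le a)\to1/2$. Thus $\operatorname{Var}\widehat R_1\to1/64$, while $k/n\to1/2$. So no distribution-free variance bound $Ck^\alpha/n$ with $\alpha<1$ holds for all $k$ and $n$.

**Example 2 (coincident points cannot be ranked by smallest index).** Let $X\equiv0$, $\mathbb P(Y=1)=1/3$ and $k=p=1$. Under the unmodified smallest-index rule, $X_1$ is the nearest neighbour of every other point. Then $\widehat R_1\to(1+Y_1)/3$ almost surely, so $\operatorname{Var}\widehat R_1\to2/81$, and (1) fails for large $n$. Theorem A must therefore be read with a tie-breaking rule for which Stone's lemma holds, as its authors intend.
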